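# On the time needed to stop a viscous flow with dynamic slip

Claude

*Autonomous unpublished manuscript*

**Abstract.** A slow viscous flow with no-slip or Navier slip walls can be stopped in any time by a force acting in any open set. We determine what replaces this fact when the slip law contains the time derivative of the velocity. In a disc or a ball, we give a geometric condition on the time and on an arbitrary open control set that is necessary and sufficient, up to borderline cases, for the null controllability of the Stokes system. For controls in a central ball, we prove local null controllability of the Navier–Stokes system in every time above the same threshold. The linear result also holds for the heat equation with a dynamic boundary condition and no surface diffusion.

## 1. Introduction

The control theory of incompressible fluids has been developed mainly for static boundary conditions. For some fluids, such as polymer melts, the wall shear stress also responds to the acceleration of the fluid along the wall. Abbatiello, Bulíček and Maringová [1] built an existence theory for such flows. In its linear form, their dynamic slip condition reads

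$$-(2Dv\,\mathbf n)_\tau=\alpha v+\beta\,\partial_t v. \tag{1.1}$$

Their key idea is to make the wall velocity a separate part of the state. The pivot space of the Gelfand triplet is given the norm $(\|v\|^2_{L^2(\Omega)}+\beta\|g\|^2_{L^2(\partial\Omega)})^{1/2}$, where $g$ need not be the trace of $v$. The linear problem then becomes self-adjoint, and it has an orthonormal basis of eigenfunctions with the eigenvalue in the boundary condition.

We apply this idea to a question that [1] does not consider: from where, and how quickly, can the flow be brought exactly to rest? There are two tasks:

1) to find the control sets and times for which the linear flow can be stopped;
2) to reach the same time in the presence of the convective term.

Both rest on the structure of the basis. It contains a family of wall modes, whose eigenvalues grow only linearly with the tangential frequency. These modes carry information towards the wall at a finite speed.

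### Problem formulation

Let $B\subset\mathbb R^d$ be the unit ball, $S=\partial B$, and let $\omega\subset B$ be open and nonempty. Fix $\alpha\ge0$ and $\beta>0$. For $d\in\{2,3\}$, we look for a force $f$ such that the solution of

$$\begin{aligned}
\partial_tv+v\cdot\nabla v-\Delta v+\nabla p&=1_\omega f,&\operatorname{div}v&=0&&\text{in }(0,T)\times B,\\
\beta\partial_tv+\alpha v+(2Dv\,\mathbf n)_\tau&=0,&v\cdot\mathbf n&=0&&\text{on }(0,T)\times S
\end{aligned}\tag{1.2}$$

with given initial data vanishes at time $T$, in $B$ and on $S$. The Stokes problem is (1.2) without $v\cdot\nabla v$. We also treat, for all $d\ge2$, the scalar problem

$$\partial_tv-\Delta v=1_\omega f\ \text{ in }(0,T)\times B,\qquad \beta\partial_tv+\alpha v+\partial_{\mathbf n}v=0\ \text{ on }(0,T)\times S.\tag{1.3}$$

Throughout, $\kappa=2$ for flows with $d=2$, and $\kappa=1$ for flows with $d=3$ and for (1.3).

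### Control theory: the role of the parameter β

For no-slip walls, the Stokes system is null controllable, and the Navier–Stokes system locally so, from every open set and in every time [7, 11]. For Navier slip, that is, for $\beta=0$, see [14] and the global result [9]. For $\beta>0$, stabilization is studied in [25]. We know of no result on the null controllability of flows with dynamic slip.

If surface diffusion is added to the boundary condition in (1.3), null controllability again holds from every set and in every time [21]. The proof needs this diffusion. The case without it is Open problem 4.1 of the survey [8].

The closest phenomena occur for the Grushin and half-heat equations [5, 10, 15, 16]. Our necessary condition follows Koenig's idea [16, 10] of combining a Runge theorem with a holomorphic multiplier. For sufficiency we separate two spectral branches, as in [19, 6], and use the Lebeau–Robbiano method [18, 23] and a compactness–uniqueness argument (compare [24]). The nonlinear proof combines the parameter trick [2] with the method of cutting off in time and solving sideways [20, 22, 17].

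### Result

Section 2 contains two explicit solutions that exhibit the propagation speeds. Section 3 fixes the function spaces, and Section 4 describes the wall modes. The main results are stated precisely and proved in Sections 5 and 6. Appendix A treats the rest of the basis. In short, we prove the following.

**Theorem.** *The Stokes problem and problem (1.3) are null controllable in time $T$ if every radius of $B$ meets $\omega$ in the shell $\{e^{-\kappa T/\beta}<|x|<1\}$. They are not if some radius misses $\overline\omega$ in the closure of this shell. For $\omega=\{|x|<r_0\}$, the Navier–Stokes problem is locally null controllable for $T>\frac\beta\kappa\log\frac1{r_0}$. For smaller $T$ this is impossible with controls of the size of the data.*

We do not decide the borderline cases, and we do not treat domains other than balls.

### Notation

We write $r=|x|$, $\sigma=x/r$, $B_s=\{r<s\}$ and $2Dv=\nabla v+\nabla v^\top$. The subscript $\tau$ denotes the tangential part, and $\nabla_S$, $\operatorname{div}_S$, $\Delta_S$ act on the unit sphere. Spaces are complexified when needed. Constants $C,c>0$ may depend on $d,\alpha,\beta,T,\omega$.

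## 2. Explicit examples

Let $\alpha=0$, and let the fluid fill the half-space $x_d>0$. These examples are not used in the proofs.

**Shear flow.** For $d=3$, let $U=U(x_2,x_3)$ solve $\Delta U=\beta^{-1}\partial_3U$. Then

$$v=\big(U(x_2,x_3+t/\beta),0,0\big),\qquad p=0,$$

solves the unforced problem. The profile moves rigidly towards the wall with speed $1/\beta$.

**Planar flow.** For $d=2$ and harmonic $h$, the stream function

$$\psi=e^{t/\beta^2}\big(e^{x_2/\beta}-1\big)\,h(x_1,x_2+2t/\beta)$$

satisfies $\Delta(\partial_t-\Delta)\psi=0$, with $\psi=0$ and $\beta\partial_t\partial_2\psi=\partial_2^2\psi$ on the wall. It therefore defines a Stokes flow, and now the speed is $2/\beta$.

Both kinds of flow occur in three dimensions, and the slower one determines the control time.

## 3. Function spaces

### Gelfand triplet

For flows, set

$$V=\{v\in W^{1,2}(B)^d;\ \operatorname{div}v=0,\ v\cdot\mathbf n=0\},\qquad a(v,w)=2\int_BDv:Dw+\alpha\int_Sv\cdot w.$$

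For (1.3), set $V=W^{1,2}(B)$ and $a(v,w)=\int_B\nabla v\cdot\nabla w+\alpha\int_Svw$. Following [1], we identify $v\in V$ with $(v,\operatorname{tr}v)$ and let $H$ be the closure of $V$ in the norm

$$\|(v,g)\|_H^2=\|v\|_{L^2(B)}^2+\beta\|g\|^2_{L^2(S)}.$$

By Korn's inequality, $\|v\|_V^2:=a(v,v)+\|v\|_H^2$ defines a norm equivalent to the $W^{1,2}$-norm. We obtain a Gelfand triplet $V\hookrightarrow H\hookrightarrow V^*$ with compact embeddings. The form $a$ defines a self-adjoint operator $A\ge0$ with compact resolvent, and both linear problems read

$$v'+Av=(1_\omega f,0)\quad\text{in }V^*.\tag{3.1}$$

### Sectors

Let $Y$ run through a real orthonormal basis of spherical harmonics, and let $n$ be the degree of $Y$. A *sector of degree $n$* consists of the elements of $V$ of one of the following types:

- *scalar*, for (1.3): $c(r)Y$;
- *toroidal*, for $d=3$ and $n\ge1$: $c(r)\,\sigma\times\nabla_SY$;
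- *poloidal*, for $d=2,3$ and $n\ge1$: $c_1(r)Y\sigma+c_2(r)\nabla_SY$.

Planar flows have one more sector, $c(r)\sigma^\perp$, to which we assign the degree $0$.

**Lemma 3.1.** *The sectors span $V$. They are mutually orthogonal on each sphere, in $H$, and with respect to $a$. In a sector of degree $n$, Cartesian components contain only spherical harmonics of degrees $n-1,n,n+1$. If $n\ge1$, then $A$ has at most one eigenvalue below $(n-1)^2$ in this sector, counted with multiplicity.*

*Proof.* We discuss flows, the scalar case being simpler. Completeness and orthogonality on spheres are the classical expansion in vector spherical harmonics. The purely radial field $c(r)\sigma$ is excluded by incompressibility.

The components of $\sigma\times\nabla_SY$ have degree $n$. The span of $Y\sigma$ and $\nabla_SY$ is also spanned by $\nabla(r^nY)|_S$ and $\nabla(r^{2-d-n}Y)|_S$, whose components have degrees $n-1$ and $n+1$. Thus these angular spaces are invariant under the componentwise action of $\Delta_S$. Orthogonality for $a$ now follows from the identity

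$$a(v,w)=\int_B\nabla v:\nabla w+(\alpha-1)\int_Sv\cdot w,\qquad v,w\in V.$$

All traces in one sector are multiples of a single field. So the elements with zero trace form a subspace of codimension at most one. On it, $a(v,v)=\int_B|\nabla v|^2\ge(n-1)^2\|v\|_H^2$, and the min–max principle gives the last claim. ∎

## 4. Wall modes

For $\operatorname{Re}b\ge1$, define

$$F_b(\zeta)=\sum_{k\ge0}\frac{(-\zeta/4)^k}{k!\,b(b+1)\cdots(b+k-1)}.$$

Comparing coefficients gives

$$F_b'=-\frac{F_{b+1}}{4b},\qquad F_b=F_{b+1}-\frac{\zeta F_{b+2}}{4b(b+1)}.\tag{4.1}$$

Since $|b/(b+j)|\le1$ and $|1-b/(b+j)|\le j/|b|$, we also have

$$|F_b(4b\zeta)-e^{-\zeta}|\le|\zeta|^2e^{|\zeta|}/|b|.\tag{4.2}$$

Let $h$ be a homogeneous harmonic polynomial of degree $n$, and let $b=n+d/2$. Then $w=F_b(\lambda r^2)h$ solves $-\Delta w=\lambda w$. To each type $j$ of sector we attach the following data.

| type $j$ | $\mathcal L\Phi$ | $\kappa_j$ | $c_j$ | $b'$ | $\iota$ | amplitude $q$ |
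|---|---|---|---|---|---|---|
| scalar | $\Phi$ | 1 | $\alpha$ | $b$ | 0 | $h$ |
| toroidal | $x\times\nabla\Phi$ | 1 | $\alpha-1$ | $b$ | 0 | $x\times\nabla h$ |
| poloidal | $\nabla(x\cdot\nabla\Phi+(d-2)\Phi)-x\Delta\Phi$ | 2 | $\alpha+d-2$ | $b+1$ | 1 | $n(n+d-2)h$ |

Thus $\kappa$ is the smallest $\kappa_j$ among the types present in the problem.

**Lemma 4.1.** *There is an integer $n_0\ge3$ and, for each type, a holomorphic function*

$$\lambda_j(\nu)=\kappa_j\nu/\beta+\delta_\infty+O(1/|\nu|),\qquad\operatorname{Re}\nu>n_0-1,$$

*with $\delta_\infty\in\mathbb R$, such that the following holds. Put*

$$G_\nu(\zeta)=F_{\nu+d/2}(\lambda_j(\nu)\zeta)-\iota F_{\nu+d/2}(\lambda_j(\nu)),\qquad M(\nu,t,\zeta)=e^{-(\lambda_j(\nu)-\kappa_j\nu/\beta)t}G_\nu(\zeta).$$

(a) *For $h$ of degree $n\ge n_0$, the function $\phi_h=\mathcal L(G_n(r^2)h)$ satisfies $A\phi_h=\lambda_j(n)\phi_h$. All other eigenvalues in the sectors of this type and degree are at least $(n-1)^2>\lambda_j(n)$.*

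(b) *Uniformly for $0\le t\le T$ and $|\zeta|\le2$, we have $M=M_\infty(t,\zeta)+O(1/|\nu|)$. The function $M_\infty$ is smooth, entire in $\zeta$, and positive for $0\le\zeta<1$.*

(c) *In the scalar and toroidal cases $\phi_h=G_n(r^2)q$. In the poloidal case $x\cdot\phi_h=G_n(r^2)q$. In all cases*

$$\|\phi_h(r\,\cdot)\|_{L^2(S)}\le Cr^{n-1}\|q\|_{L^2(S)},\qquad c\|h\|_{L^2(S)}\le\|\phi_h\|_H\le C\|q\|_{L^2(S)}.$$

*Proof.* Write $h=r^nY$ and $\Phi=\varphi(r)Y$, where $\varphi=r^n(F_b(\lambda r^2)-\iota F_b(\lambda))$. Each operator $\mathcal L$ commutes with $\Delta$, and the two vector-valued ones produce solenoidal fields. The poloidal one maps harmonic functions to gradients. Hence $\mathcal L\Phi$ solves the eigenvalue equation in $B$, with a pressure in the poloidal case. In that case

$$x\cdot\mathcal L\Phi=n(n+d-2)\Phi,\qquad(\mathcal L\Phi)_\tau=\big(\varphi'+(d-2)\varphi/r\big)\nabla_SY,\tag{4.3}$$

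and $\varphi(1)=0$ gives impermeability.

For impermeable fields, $(2Dv\,\mathbf n)_\tau=\partial_rv_\tau-v_\tau$ on $S$. The dynamic condition at $r=1$ therefore reads, for the three types,

$$(\alpha-\beta\lambda)\varphi+\varphi'=0,\qquad(\alpha-1-\beta\lambda)\varphi+\varphi'=0,\qquad(\alpha+d-3-\beta\lambda)\varphi'+\varphi''=0.$$

In the poloidal case,

$$\varphi'(1)=-\frac{\lambda}{2b}F_{b+1}(\lambda),\qquad\varphi''(1)=-\lambda F_b(\lambda)-(d-1)\varphi'(1).$$

By (4.1), each of the three conditions is satisfied if

$$\beta\lambda=\kappa_jn+c_j-\frac{\lambda}{2b'}\,\frac{F_{b'+1}(\lambda)}{F_{b'}(\lambda)}.\tag{4.4}$$

Replace $n$ by a complex $\nu$ with large real part. Set $\lambda=\kappa_j\nu/\beta+\delta$ and $\beta\delta_\infty=c_j-\kappa_j/(2\beta)$. For $|\delta-\delta_\infty|\le1$, estimate (4.2) turns (4.4) into

$$\beta(\delta-\delta_\infty)+O(1/|\nu|)=0.$$

By Rouché's theorem there is exactly one root in this disc. It is simple, hence holomorphic in $\nu$, and it equals $\delta_\infty+O(1/|\nu|)$. With Lemma 3.1 this proves (a) for large $n_0$.

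Estimate (4.2) also gives (b), with

$$M_\infty=e^{-\delta_\infty t}\big(e^{-\kappa_j\zeta/(4\beta)}-\iota e^{-\kappa_j/(4\beta)}\big).$$

The identities and upper bounds in (c) follow from (4.3) and the boundedness of $G_n$ and $G_n'$. The lower bound comes from the boundary part of the $H$-norm. Indeed, by (4.2), $|\varphi(1)|\ge c$ for the first two types and $|\varphi'(1)|\ge c$ for the third. ∎

We call the functions $\phi_h$ *wall modes*. Their orthogonal complement $H_i$ in $H$ is invariant under $A$. If $z=\sum_{n\ge n_0}\phi_{h_n}$ is a finite sum of wall modes of type $j$, then

$$e^{-tA}z=\mathcal L\sum_nM(n,t,r^2)\,h_n(e^{-\kappa_jt/\beta}x).\tag{4.5}$$

On $H_i$ the evolution is of the usual parabolic kind. The next lemma is proved in Appendix A.

**Lemma 4.2.** *For every nonempty open $\omega_0\subset B$ and every $\varepsilon>0$, there is $C$ such that*

$$\|e^{-\varepsilon A}z\|_H\le C\|e^{-tA}z\|_{L^2((0,\varepsilon)\times\omega_0)}\qquad\text{for all }z\in H_i.$$

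## 5. Stokes flow

**Definition 5.1.** Problem (3.1) is *null controllable in time $T$* if for every $v_0\in H$ there is $f\in L^2((0,T)\times\omega)$ such that the solution with $v(0)=v_0$ satisfies $v(T)=0$.

By duality [26, Section 11.2], this is equivalent to the inequality

$$\|e^{-TA}z\|_H\le C\|e^{-tA}z\|_{L^2((0,T)\times\omega)}\qquad\text{for all }z\in H.\tag{5.1}$$

**Theorem 5.2.** *Consider the Stokes problem with $d\in\{2,3\}$, or problem (1.3) with $d\ge2$. Let $T>0$ and $\varrho_T=e^{-\kappa T/\beta}$.*

(i) *If $\omega\cap\{re;\ \varrho_T<r<1\}\neq\emptyset$ for every $e\in S$, then the problem is null controllable in time $T$.*

(ii) *If $\overline\omega\cap\{re;\ \varrho_T\le r\le1\}=\emptyset$ for some $e\in S$, then it is not null controllable in time $T$.*

Put $r_\omega(e)=\sup\{r\ge0;\ re\in\omega\}$, with $\sup\emptyset=0$, and $r_*=\inf_er_\omega(e)$. Whenever $\omega$ and $\overline\omega$ have the same $r_*$, the minimal control time is

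$$T_*=\frac\beta\kappa\log\frac1{r_*}\in[0,\infty].$$

It does not depend on $\alpha$. An arbitrarily small ball around the origin controls the flow in finite time. A ball whose closure misses the origin never does. For $T>T_*$ the set $\omega$ need not be connected, nor separate the wall from the centre.

### 5.1. Proof of Theorem 5.2 (i)

*Geometry.* The function $r_\omega$ is lower semicontinuous, so its infimum $r_*$ is attained and $r_*>\varrho_T$. On a minimizing radius, the open set $\omega$ contains a point with $r<r_*$. We can therefore choose $r_0<r_*$ and a ball $\omega_0\subset\omega\cap B_{r_0}$. Fix

$$\max\{r_0,\varrho_T\}<\varrho_1<\varrho_2<r_*.$$

By compactness, there are finitely many open sets $S_l$ covering $S$, and compact intervals $I_l\subset(\varrho_2,1)$ of positive length, such that $re\in\omega$ for all $r\in I_l$ and $e\in S_l$. Put

$$D_l^j=\{(t,r);\ r\in I_l,\ \varrho_1<re^{-\kappa_jt/\beta}<\varrho_2\}.$$

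For some $\varepsilon>0$, all these sets lie in $\{\varepsilon<t<T\}$.

*Norms.* For a sequence $q=(q_n)_{n\ge n_0}$ of amplitudes, define

$$|q|_s^2=\sum_ns^{2n}\|q_n\|^2_{L^2(S)},\qquad N(q)^2=\int_{\varrho_1}^{\varrho_2}|q|_s^2\,ds,\qquad N_0(q)=N\big((q_n/n)_n\big)+|q|_{r_0}.$$

Each $q_n$ ranges over a finite-dimensional space, and $r_0<\varrho_1$. Hence the norm $N_0$ is compact with respect to $N$.

It suffices to prove (5.1) for finite combinations $z$ of eigenfunctions. Write

$$u=e^{-tA}z=u_i+\sum_ju_j,$$

where $u_i(t)\in H_i$ and $u_j$ consists of the wall modes of type $j$, with initial amplitudes $q^j$. Set

$$\mathcal O=\|u\|_{L^2((0,T)\times\omega)},\qquad\mathcal K=\sum_jN_0(q^j),\qquad\|z\|_*=\|u_i(\varepsilon)\|_H+\sum_jN(q^j).$$

Lemma 4.1 (c) and orthogonality give, for $t\le T$,

$$\|u_j(t,r\,\cdot)\|_{L^2(S)}\le Cr^{-1}|q^j|_{re^{-\kappa_jt/\beta}},\qquad\|u_j(t)\|_{L^2(\omega_0)}\le C|q^j|_{r_0},\tag{5.2}$$

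and $\|u_j(T)\|_H\le C|q^j|_{\varrho_T}$. Consequently $\|u(T)\|_H\le C\|z\|_*$, and it remains to prove that $\|z\|_*\le C\mathcal O$.

*Interior modes.* Lemma 4.2 and (5.2) yield

$$\|u_i(\varepsilon)\|_H\le C\|u_i\|_{L^2((0,\varepsilon)\times\omega_0)}\le C(\mathcal O+\mathcal K).\tag{5.3}$$

The same bound then holds for $\|u_i\|_{L^2((\varepsilon,T)\times B)}$.

*Wall modes.* Let $\tilde u_j=x\cdot u_j$ in the poloidal case, and $\tilde u_j=u_j$ otherwise. With $s=re^{-\kappa_jt/\beta}$, Lemma 4.1 (b) and (c) give

$$\Big\|\tilde u_j(t,r\,\cdot)-M_\infty(t,r^2)\sum_nq_n^j(s\,\cdot)\Big\|_{L^2(S)}\le C\,\big|(q_n^j/n)_n\big|_s.$$

On $D_l^j$ we have $M_\infty\ge c$, and the Jacobian of $(t,r)\mapsto(s,r)$ is bounded above and below. We restrict to $S_l$, square, integrate over $D_l^j$ and sum over $l$. This gives

$$N(q^j)^2\le C\sum_l\int_{D_l^j}\|\tilde u_j(t,r\,\cdot)\|_{L^2(S_l)}^2\,dt\,dr+C\mathcal K^2.\tag{5.4}$$

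In the scalar case, $\tilde u_j=u-u_i$. In the poloidal case, $\tilde u_j=x\cdot(u-u_i)$, because toroidal fields have no radial component. In both cases (5.3) and (5.4) imply $N(q^j)\le C(\mathcal O+\mathcal K)$.

In the toroidal case, $\tilde u_j=u-u_i-u_{\rm pol}$. Since $re^{-2t/\beta}\le re^{-t/\beta}$, estimate (5.2) shows that $u_{\rm pol}$ contributes at most $CN(q^{\rm pol})^2$ to (5.4). This term has just been bounded. Altogether,

$$\|z\|_*\le C(\mathcal O+\mathcal K).\tag{5.5}$$

*Removal of the compact term.* Suppose that $\|z^k\|_*=1$ and $\mathcal O(z^k)\to0$. For a subsequence, $u_i^k(\varepsilon)\rightharpoonup y$ in $H_i$, and the amplitudes converge to limits $q^j$, weakly for $N$ and strongly for $N_0$. By (5.5), some $q_n^j$ is nonzero.

Let $\phi_{j,n}$ be the wall mode with amplitude $q_n^j$. By (5.2), the restrictions of $u^k$ to $(\varepsilon,T)\times\omega_0$ converge weakly to

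$$U(t)=\Big(e^{-(t-\varepsilon)A}y+\sum_{j,n}e^{-\lambda_j(n)t}\phi_{j,n}\Big)\Big|_{\omega_0}.$$

Thus $U=0$ on $(\varepsilon,T)$. Since $r_0<\varrho_1$, we have $\sum_{j,n}\|\phi_{j,n}\|_{L^2(\omega_0)}<\infty$. So $U$ is holomorphic for $\operatorname{Re}t>\varepsilon$, and it vanishes there.

Now group equal eigenvalues and write $U=\sum_\lambda e^{-\lambda t}\psi_\lambda|_{\omega_0}$ with $\psi_\lambda\in\ker(A-\lambda)$. Letting $t\to\infty$, we find successively that every $\psi_\lambda$ vanishes on $\omega_0$. Eigenfunctions are real analytic in $B$ (see Appendix A), so $\psi_\lambda=0$. The modes $\phi_{j,n}$ are orthogonal to one another and to $H_i$, so all of them vanish. This is a contradiction. ∎

### 5.2. Proof of Theorem 5.2 (ii)

We use wall modes of the type with $\kappa_j=\kappa$.

*Harmonic polynomials.* The set $K_0=\{sx;\ 0\le s\le1,\ x\in\overline\omega\}$ is compact and star-shaped. By assumption, there is a point $x_*\notin K_0$ on the radius through $e$ with $|x_*|<\varrho_T$. For small $\delta>0$, the set $K=K_0+\overline{B_\delta}$ still omits $x_*$. It is star-shaped, so its complement is connected.

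Walsh's theorem [4, Section 2.6] states that a function harmonic near a compact set with connected complement is a uniform limit of harmonic polynomials on that set. We apply it on $K$ to the fundamental solution with pole $x_*$. We then subtract, from this function and from the approximating polynomials, their Taylor polynomials of degree $n_0-1$ at the origin. The latter converge, because $B_\delta\subset K$.

We obtain harmonic polynomials $h^k=\sum_{n\ge n_0}h_n^k$ that converge uniformly on $K$ to a function $h$. This function is harmonic in $\mathbb R^d\setminus\{x_*\}$ and unbounded near $x_*$. Interior estimates and Taylor's formula give

$$\big|\partial_y^\gamma[h^k(e^{-s}y)]\big|\le Ce^{-n_0s}\qquad(y\in K_0,\ s\ge0,\ |\gamma|\le2),\tag{5.6}$$

with $C$ independent of $k$. Put $z^k=\sum_n\phi_{h_n^k}$.

*Bound on the observation.* Let $l\le2$, $t\le T$ and $0\le\zeta\le1$. By Lemma 4.1 (b) and Cauchy's estimate, $\partial_\zeta^l(M-M_\infty)$ is holomorphic and $O(1/|\nu|)$ for $\operatorname{Re}\nu>n_0-1$. It is therefore bounded in the Hardy space $H^2$ of this half-plane. The Paley–Wiener theorem gives

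$$\partial_\zeta^lM(\nu,t,\zeta)=\partial_\zeta^lM_\infty(t,\zeta)+\int_0^\infty g(s)e^{-\nu s}\,ds,\qquad\int_0^\infty|g|^2e^{-2(n_0-1)s}\,ds\le C,$$

where $g$ depends on $(l,t,\zeta)$ and $C$ does not. By homogeneity,

$$\sum_n\partial_\zeta^lM(n,t,\zeta)\,\partial^\gamma h_n^k(y)=\partial_\zeta^lM_\infty\,\partial^\gamma h^k(y)+\int_0^\infty g(s)\,\partial_y^\gamma[h^k(e^{-s}y)]\,ds.$$

By (5.6) and the Cauchy–Schwarz inequality, this is bounded for $y\in K_0$, uniformly in $k$.

For $x\in\omega$, the point $y=e^{-\kappa t/\beta}x$ lies in $K_0$. The operator $\mathcal L$ has order at most two and polynomial coefficients. So (4.5) shows that $e^{-tA}z^k$ is bounded on $(0,T)\times\omega$, uniformly in $k$.

*Conclusion.* Suppose that (5.1) holds. Lemma 4.1 then gives

$$\|h^k(\varrho_T\,\cdot)\|_{L^2(S)}\le C\|e^{-TA}z^k\|_H\le C.$$

A subsequence of $h^k$ thus converges locally uniformly to a function harmonic in $B_{\varrho_T}$. This function equals $h$ in $B_\delta$, hence in $B_{\varrho_T}\setminus\{x_*\}$. That is impossible, because $h$ is unbounded near $x_*$. ∎

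## 6. Navier–Stokes flow

In this section $d\in\{2,3\}$, and $V,H,A$ are those of the fluid problem.

**Definition 6.1.** A *weak solution* of (1.2) is a function $v\in L^2(0,T;V)\cap C_w([0,T];H)$ with $v(0)=v_0$ such that, for all $\varphi\in V$,

$$\frac d{dt}(v,\varphi)_H+a(v,\varphi)-\int_B(v\otimes v):\nabla\varphi=\int_\omega f\cdot\varphi\quad\text{in }\mathcal D'(0,T),$$

and, for all $t$,

$$\tfrac12\|v(t)\|_H^2+\int_0^ta(v,v)\le\tfrac12\|v_0\|_H^2+\int_0^t\!\!\int_\omega f\cdot v.$$

Problem (1.2) is *locally null controllable with linear cost in time $T$* if there are $\varepsilon_0,C>0$ with the following property. For every $v_0\in V$ with $\|v_0\|_V\le\varepsilon_0$, there are a control with $\|f\|_{L^2((0,T)\times\omega)}\le C\|v_0\|_V$ and a weak solution with $v(T)=0$.

**Theorem 6.2.**

(i) *Let $0<r_0<1$, $\omega\supset B_{r_0}$ and $T>\frac\beta\kappa\log\frac1{r_0}$. Then (1.2) is locally null controllable with linear cost in time $T$, and the controlled solution lies in $C([0,T];V)$.*

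(ii) *Under the hypothesis of Theorem 5.2 (ii), it is not. In particular, the time in (i) is sharp for $\omega=B_{r_0}$.*

For (i), we let the flow evolve freely until it is analytic enough in the angular variables. We then cut it off in time and correct the error by solving the equations from the wall inwards.

Write $\varepsilon=\|v_0\|_V$. The assumption on $T$ lets us fix $y_1>\log(1/r_0)$, $\gamma>1$, $\theta<\kappa/\beta$, $T_1<T$ and $R$ such that

$$\gamma y_1<R<\theta T_1.\tag{6.1}$$

We set $I=[T_1,T]$.

### 6.1. The free flow

Let $v^{(n)}$ denote the component of $v$ in the sum of all sectors of degree $n$.

**Lemma 6.3.** *For small $\varepsilon$, problem (1.2) with $f=0$ has a solution $v\in C([0,T];V)$ such that*

$$\sup_{t\in I}\|\partial_t^kv^{(n)}(t)\|_V\le\varepsilon\,C^{k+1}k!\,(1+n)\,e^{-\theta T_1n}\qquad(n,k\ge0).$$

*Proof.* Let $U_\phi=e^{i\phi J}$ be the action on vector fields of the rotations about a fixed axis, or about the origin if $d=2$. This group commutes with $A$ and with the convective term. On the sectors of degree $n$, the eigenvalues $m$ of $J$ are integers with $|m|\le n$. By Lemma 4.1 (a), the joint eigenvalues $(\lambda,m)$ of $(A,J)$ satisfy

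$$\lambda\ge\kappa|m|/\beta-C.$$

Choose $\eta\in(0,\frac12)$ with $\theta<(1-2\eta)\kappa/\beta$. For complex parameters with $|\mu-1|<\eta$ and $|\xi|<\theta$, we get

$$\operatorname{Re}(\mu\lambda+i\xi m)\ge\eta\lambda-C.$$

Let $X=D((1+A)^{1/4})=[H,V]_{1/2}$. By interpolation between $L^2$ and $L^6$, the bulk component maps $X$ into $L^3(B)$. So $\mathcal Q(u,w)=(u\cdot\nabla w,0)$ is a bounded bilinear map $V\times V\to X^*$. For $t\le2T$, the operators $E(t)=e^{-t(\mu A+i\xi J)}$ satisfy

$$\|E(t)\|_{V\to V}\le C,\qquad\|E(t)\|_{X^*\to V}\le Ct^{-3/4}.$$

As in [12], the equation

$$w(t)=E(t)v_0-\mu\int_0^tE(t-s)\,\mathcal Q(w(s),w(s))\,ds$$

is solved for small $\varepsilon$ by contraction in $C([0,2T];V)$, with $\|w\|\le C\varepsilon$. The Picard iterates converge uniformly in $(\mu,\xi)$, so $w(t;\mu,\xi)$ is holomorphic in these parameters.

Set $v=w(\,\cdot\,;1,0)$. For real parameters and $t\le T$, uniqueness gives $w(t;\mu,\xi)=U_{-\xi t}\,v(\mu t)$. If $\Pi_m$ denotes the projection onto $\ker(J-m)$, then

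$$\Pi_mw(t;\mu,\xi)=e^{-i\xi mt}\,\Pi_mw(t;\mu,0).$$

This identity extends to complex parameters by analytic continuation. Let $\xi\to i\theta\operatorname{sgn}m$ and apply Cauchy's estimate at $\mu=1$. We obtain

$$\|\Pi_m\partial_t^kv(t)\|_V\le C\varepsilon\,k!\,(\eta t)^{-k}e^{-\theta|m|t},$$

uniformly with respect to the axis.

For $d=2$ this is the claim, since $|m|=n$. For $d=3$, the sectors of degree $n$ form a multiple of the irreducible representation of $SO(3)$ of dimension $2n+1$. By Schur's lemma, the average of $\Pi_n$ over all axes acts on them as multiplication by $1/(2n+1)$. The claim follows. ∎

### 6.2. The sideways problem

On the shell $\Sigma=\{e^{-y_1}<r<1\}$ we write $x=e^{-y}\sigma$. Put $\rho(y)=R-\gamma y$. By (6.1), $\rho\ge\rho_0>0$ on $[0,y_1]$.

For a function $F$ on $I\times\Sigma$, let $F_n$ be the part of degree $n$ of its Cartesian components. For $L\ge1$ and $j=0,1,2$, define

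$$\|F\|_j=\sum_{n,k\ge0}\sum_{i=0}^j\frac{L^k}{(k!)^2}(1+n+k)^{j-i}\sup_{t\in I}\big\|e^{n\rho(y)-ky}\,\partial_t^k\partial_y^iF_n(t)\big\|_{L^2(0,y_1;W^{2,2}(S))}.$$

We call $F$ *flat* if all its time derivatives, including $F$ itself, vanish at both ends of $I$. The flat functions with $\|F\|_j<\infty$ form a Banach space.

**Lemma 6.4.** *With constants independent of $L$,*

$$\|\nabla F\|_{j-1}\le C\|F\|_j\ \ (j=1,2),\qquad\|\partial_tF\|_0\le\frac CL\|F\|_2,\qquad\|FG\|_0\le C\|F\|_1\|G\|_0.\tag{6.2}$$

*Moreover, there is a linear map $F\mapsto(u,\pi)$, acting separately at each time, such that $\|u\|_2+\|\pi\|_1\le C\|F\|_0$ and*

$$-\Delta u+\nabla\pi=F,\quad\operatorname{div}u=0\ \text{ in }\Sigma,\qquad u=0,\quad\nabla u=0\ \text{ on }S.\tag{6.3}$$

*Proof.* We have $\nabla=e^y(-\sigma\partial_y+\nabla_S)$. Multiplication by $\sigma$ and the operator $\nabla_S$ map degree $n$ into degrees $n\pm1$, with norms at most $C$ and $C(1+n)$. This gives the first inequality. The second follows by shifting $k$, which produces the factor $e^y(k+1)^2/L$.

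For the product, we use Leibniz' rule with

$$\binom kl\frac1{(k!)^2}\le\frac1{(l!)^2((k-l)!)^2},$$

and the fact that $W^{2,2}(S)$ is an algebra. The product $F_nG_{n'}$ contains only degrees $n''\le n+n'$, and

$$e^{n''\rho(y)}\le e^{(n+n')\rho(y)}\,e^{-(n+n'-n'')\rho_0}.$$

The last factor is summable over $n''$. Finally, by the Sobolev embedding in $y$, the norm $\|F\|_1$ controls the version of $\|F\|_0$ with $L^\infty(0,y_1)$ in place of $L^2(0,y_1)$. This proves (6.2).

Let $\mathcal SF$ solve $\Delta\mathcal SF=F$ with zero Cauchy data on $S$, degree by degree. On degree $n$,

$$\Delta=e^{2y}(\partial_y+n)(\partial_y-n-d+2).$$

Conjugation by the weight $e^{n\rho-ky}$ turns the two factors into $\partial_y+a_1$ and $\partial_y+a_2$, where

$$a_1=(\gamma+1)n+k,\qquad a_2=(\gamma-1)n+k-d+2.$$

Both $2+a_1$ and $2+a_2$ are comparable to $1+n+k$. For $a\ge-1$ and $g(0)=0$, Young's convolution inequality gives

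$$(2+a)\|g\|+\|g'\|\le C\|g'+ag\|\quad\text{in }L^2(0,y_1).$$

Applying this twice, we get $\|\mathcal SF\|_2\le C\|F\|_0$.

Now put $\pi=\operatorname{div}\mathcal SF$ and $u=\mathcal S(\nabla\pi-F)$. Only $\operatorname{div}u=0$ remains to be checked. Extend all functions by zero to $r>1$. Because of the zero Cauchy data, the equations persist across $S$. Hence

$$\Delta\operatorname{div}u=\Delta\pi-\operatorname{div}F=0\quad\text{for }r>e^{-y_1}.$$

So $\operatorname{div}u$ is harmonic and vanishes for $r>1$. It therefore vanishes identically. ∎

### 6.3. Proof of Theorem 6.2

*Cut-off in time.* Let $v$ be the flow from Lemma 6.3. Choose $\chi=\chi(t)$ with $\chi=1$ for $t\le T_1$, $\chi=0$ for $t\ge T$, and $|\chi^{(k)}|\le C^{k+1}(k!)^{3/2}$.

Since the $H$-product has a boundary part, the function $\chi v$ violates the dynamic condition by the term $\beta\chi'v$. To correct this, set $g=-\beta\chi'v|_S$ and

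$$\ell=(r-1)r^{2-d}g(\sigma)-\tfrac12(r-1)^2r^{1-d}(\operatorname{div}_Sg)(\sigma)\,\sigma.$$

Then $\operatorname{div}\ell=0$ in $\Sigma$, while $\ell=0$ and $(2D\ell\,\mathbf n)_\tau=g$ on $S$. By Lemmata 3.1 and 6.3 and the inequality $R<\theta T_1$, for every $L$ we have

$$\|v\|_1+\|\chi v\|_1+\|\chi'v\|_0+\|\ell\|_2\le C_L\varepsilon.$$

The sums over $k$ converge because $\sum_kC^kL^k(k!)^{-1/2}<\infty$.

*Fixed point.* Define

$$\mathcal N(b)=(\chi v+b)\cdot\nabla(\chi v+b)-\chi\,v\cdot\nabla v,$$

$$F(u)=-\partial_tu-\partial_t\ell+\Delta\ell-\chi'v-\mathcal N(\ell+u).$$

If $u$ is flat, so is $F(u)$. For $\varepsilon\le1$, the estimates (6.2) give

$$\|F(u)\|_0\le CL^{-1}\|u\|_2+C_L\big(\varepsilon+\|u\|_2^2\big),$$

$$\|F(u)-F(u')\|_0\le\big(CL^{-1}+C_L(\varepsilon+\|u\|_2+\|u'\|_2)\big)\|u-u'\|_2.$$

We first fix $L$ large and then take $\varepsilon$ small. The composition of $F$ with the solution operator of Lemma 6.4 is then a contraction on a ball of flat functions of radius $C\varepsilon$. We obtain a flat solution $(u,\pi)$ of (6.3) with $F=F(u)$ and $\|u\|_2+\|\pi\|_1\le C\varepsilon$.

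The field $b=\ell+u$ is solenoidal and satisfies

$$\partial_tb-\Delta b+\nabla\pi+\chi'v+\mathcal N(b)=0\quad\text{in }I\times\Sigma,\tag{6.4}$$

$$b=0,\qquad(2Db\,\mathbf n)_\tau=-\beta\chi'v\quad\text{on }I\times S.\tag{6.5}$$

We extend $b$ and $\pi$ by zero to $t<T_1$.

*Construction of the control.* Choose $r_1\in(e^{-y_1},r_0)$ and a smooth radial function $\psi$ with $\psi=0$ for $r\le r_1$ and $\psi=1$ for $r\ge r_0$. On the shell $\{r_1<r<r_0\}$, the function $\nabla\psi\cdot b$ belongs to $W_0^{1,2}$ and has zero mean.

Let $\mathcal B$ be the Bogovskiĭ operator of this shell. It is a right inverse of the divergence, bounded from the zero-mean functions in $W_0^{1,2}$ to $W_0^{2,2}$ [13, Section III.3]. Put

$$\tilde b=\psi b-\mathcal B(\nabla\psi\cdot b),\qquad\tilde v=\chi v+\tilde b,$$

$$f=\partial_t\tilde b-\Delta\tilde b+\nabla(\psi\pi)+\chi'v+\mathcal N(\tilde b).$$

Then $\tilde v\in C([0,T];V)$, $\tilde v(0)=v_0$ and $\tilde v(T)=0$. The force $f$ vanishes for $t<T_1$, and by (6.4) it vanishes for $r>r_0$.

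For $t\in I$, the norms of $\tilde b$ and $\partial_t\tilde b$ in $W^{2,2}(B)$, and that of $\psi\pi$ in $W^{1,2}(B)$, are at most $C\varepsilon$. The field $v(t)$ solves a steady Stokes system whose right-hand side $-\partial_tv-v\cdot\nabla v$ is $O(\varepsilon)$ in $L^{3/2}(B)$. The interior $W^{2,3/2}$ estimate [13, Section IV.4] gives $\|\nabla v\|_{L^3(B_{r_0})}\le C\varepsilon$. Together these bounds yield

$$\|f\|_{L^2((0,T)\times\omega)}\le C\varepsilon.$$

For $\varphi\in V$, we use the equation for $v$ and integrate by parts in the terms containing $\tilde b$:

$$\langle\tilde v',\varphi\rangle+a(\tilde v,\varphi)+\int_B(\tilde v\cdot\nabla\tilde v)\cdot\varphi=\int_Bf\cdot\varphi+\int_S\big(\beta\chi'v+2D\tilde b\,\mathbf n\big)\cdot\varphi.$$

The last integral vanishes by (6.5). Since $\tilde v\in C([0,T];V)$ and $\tilde v'\in L^2(0,T;V^*)$, the energy equality holds. This proves (i).

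*Sharpness.* Assume local null controllability with linear cost in time $T$. Fix $z\in V$, and let $(v^s,f^s)$ be the controlled pair for $v_0=sz$, where $s\to0_+$.

The controls $f^s/s$ are bounded in $L^2$. By the energy inequality, $w^s=v^s/s$ is bounded in $L^\infty(0,T;H)\cap L^2(0,T;V)$. In the equation for $w^s$, the convective term is $s\int_B(w^s\otimes w^s):\nabla\varphi$, which tends to zero in $L^1(0,T)$.

We test with $\varphi\in V$ multiplied by functions in $C^1([0,T])$ and pass to weak limits. This gives a solution of (3.1) with initial value $z$ and final value $0$. Since $e^{-\delta A}H\subset V$, the Stokes problem is null controllable in time $T+\delta$ for every $\delta>0$.

On the other hand, the hypothesis of Theorem 5.2 (ii) concerns two disjoint compact sets, so it still holds for $T+\delta$ with small $\delta$. This contradiction proves (ii). ∎

**Corollary 6.5.** *Let $d=3$ and $\alpha>0$, and let $\omega$ contain the origin. For every $v_0\in H$ there are a time $T$, a control $f$ and a weak solution of (1.2) with $v(T)=0$.*

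*Proof.* By [1, Theorem 5.2], on every time interval there is an unforced weak solution satisfying the energy inequality. Thus $\int a(v,v)\,dt\le\frac12\|v_0\|_H^2$. For $\alpha>0$ the form $a$ is coercive on $V$. If the interval is long enough, $\|v(t_0)\|_V\le\varepsilon_0$ at some time $t_0$. From that time on we use Theorem 6.2 (i). ∎

## Appendix A. Interior modes

We prove Lemma 4.2 using two known results.

- *Propagation of smallness* [3]. For every nonempty open $\omega_0\subset B$ there are $C$ and $\vartheta\in(0,1)$ such that every entire function $z$ on $\mathbb C^d$ satisfies
$$\sup_B|z|\le C\|z\|_{L^2(\omega_0)}^\vartheta\Big(\sup_{|\zeta|\le3}|z|\Big)^{1-\vartheta}.$$
- *The Lebeau–Robbiano method* [23]. Let $A\ge0$ be self-adjoint, let $\mathcal C$ be bounded, and let $a\in(0,1)$. Suppose that $\|z\|\le Ce^{C\Lambda^a}\|\mathcal Cz\|$ on the spectral subspace of $[0,\Lambda]$, for every $\Lambda$. Then, for every $\varepsilon>0$,
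$$\|e^{-\varepsilon A}z\|^2\le C_\varepsilon\int_0^\varepsilon\|\mathcal Ce^{-tA}z\|^2\,dt.$$

Let $K\ge2$, and let $E_K\subset H_i$ be the spectral subspace of $[0,K^2]$. By Lemma 4.1 (a), it has an orthonormal basis of eigenfunctions, each lying in a sector of degree at most $K+n_0$.

There are at most $CK^{d-1}$ such sectors. In each of them the zero trace condition has codimension at most one, and under this condition $a$ is the Dirichlet form. The min–max principle and Weyl's bound for the Dirichlet Laplacian give $\dim E_K\le CK^d$.

*Decomposition.* Let $\phi$ be one of these basis functions, with eigenvalue $\lambda$. If $\lambda=0$, then $\phi$ is affine, and we put $\phi_1=0$, $\phi_2=\phi$. Otherwise $\lambda\ge c$ and $-\Delta\phi+\nabla p=\lambda\phi$ with harmonic $p$, where $p=0$ for (1.3). We then write

$$\phi=\phi_1+\phi_2,\qquad\phi_1=-\Delta\phi/\lambda,\qquad\phi_2=\nabla p/\lambda.$$

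Here $\Delta\phi_1+\lambda\phi_1=0$ and $\Delta\phi_2=0$. In particular, eigenfunctions are real analytic in $B$.

Since $\|\nabla\phi\|_{L^2}\le C(1+\sqrt\lambda)$, we have $\|\phi_2\|_{W^{-1,2}(B)}\le C$. As $\phi_2$ is harmonic, both $\phi_1$ and $\phi_2$ are bounded in $L^2(B_{1/2})$, uniformly in $K$ and $\phi$.

*Entire extension.* Each Cartesian component of $\phi_1$ and $\phi_2$ is a sum of at most three terms

$$F_{m+d/2}(\lambda'r^2)\,h(x),\qquad\lambda'\in\{0,\lambda\},$$

where $h$ is a homogeneous harmonic polynomial of degree $m\le CK$. For $r\le1/K$, the series shows that $F_{m+d/2}(\lambda'r^2)\ge\frac12$. The $L^2(B_{1/2})$ bound therefore gives $\|h\|_{L^2(S)}\le K^{CK}$.

The series also gives $|F_b(s)|\le e^{\sqrt{|s|}}$ for $b\ge1$ and $s\in\mathbb C$. The Poisson formula and homogeneity give $|h(\zeta)|\le C^{m+1}\|h\|_{L^2(S)}$ for $\zeta\in\mathbb C^d$ with $|\zeta|\le3$. Summing over the basis, we find that every $z\in E_K$ is entire, with

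$$\sup_{|\zeta|\le3}|z|\le K^{CK}\|z\|_H.$$

*Conclusion.* The boundary component of $z\in E_K$ is its trace, so $\|z\|_H\le C\sup_B|z|$. Propagation of smallness now yields

$$\|z\|_H\le K^{CK}\|z\|_{L^2(\omega_0)}\le Ce^{K^{3/2}}\|z\|_{L^2(\omega_0)}.$$

The Lebeau–Robbiano method on $H_i$, with $\Lambda=K^2$ and $a=3/4$, proves Lemma 4.2. ∎
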